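\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Monotone iteration for a critical C-F equation]
{Local mass-conserving solutions of a critical Coagulation-Fragmentation
equation by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tran and Van proved that the coagulation-fragmentation equation with
multiplicative coagulation and constant fragmentation has a unique
mass-conserving solution up to an explicit time $T^*$ when the initial second
moment is finite. We give a short and self-contained proof of their theorem,
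with the same $T^*$, and find in addition that the solution has a density.
The idea is to freeze the mass in the loss term, which makes the Duhamel
iteration increasing. One induction on moments shows that the limit keeps all
of the mass, and uniqueness follows because the limit lies below every
mass-conserving solution.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the coagulation-fragmentation equation (C-F)
\begin{equation}\label{eq:cf}
  \begin{dcases}
    \partial_t\rho = Q_C(\rho)+Q_F(\rho) & \text{in } (0,\infty)\times(0,T)\,,\\
    \rho(\cdot,0)=\rho_0 & \text{in } (0,\infty)\,,
  \end{dcases}
\end{equation}
for the number density $\rho(s,t)\ge0$ of clusters of size $s$. The coagulation
kernel is $a(s,\hat s)=s\hat s$ and the fragmentation kernel is
$b(s,\hat s)=1$, so that
\begin{align*}
  Q_C(\rho)(s)&=\frac12\int_0^s (s-\hat s)\hat s\,\rho(s-\hat s)\rho(\hat s)\,d\hat s
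     -s\rho(s)\int_0^\infty \hat s\rho(\hat s)\,d\hat s\,,\\
  Q_F(\rho)(s)&=-\frac s2\,\rho(s)+\int_s^\infty\rho(\hat s)\,d\hat s\,.
\end{align*}
We write
\[
  m_k(t)=\int_0^\infty s^k\rho(s,t)\,ds
\]
for the moments, and $m=m_1(0)$ for the initial mass.

These kernels are critical, in that the fate of the mass depends on the size of
$m$. Solutions were predicted to conserve mass for all time exactly when
$m\le1$ (see \cite{VZ,ELMP}), and for $m>1$ no solution does so \cite{BLL,TV1}.
General background on the C-F can be found in \cite{Aldous,BLL}.

Tran and Van \cite{TV2} showed that mass is nevertheless conserved for a while
if $m_2(0)<\infty$. They perturb the fragmentation kernel, invoke the existence
theory of \cite{ELMP} for the perturbed equation, and take the Bernstein
transform. The limit of the transforms is a viscosity solution of a singular
Hamilton-Jacobi equation, which they prove to be unique, smooth, and a
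Bernstein function. This suggests the question that we answer here.

\begin{question*}
Can the solution be built, and shown to be unique, directly from
\eqref{eq:cf}, with no transform, no change of kernels and no compactness
argument?
\end{question*}

The notion of solution is that of \cite{TV1,TV2}. For a measure $\pi$ on
$(0,\infty)$ we put $\ip{\phi}{\pi}=\int\phi\,d\pi$, and we identify a density
$f$ with the measure $f\,ds$. A \emph{test function} is a bounded Lipschitz
function $\phi$ on $[0,\infty)$ with $\phi(0)=0$.

\begin{definition}\label{def:weak}
A family $(\pi_t)_{0\le t<T}$ of nonnegative Borel measures on $(0,\infty)$ is
a \emph{mass-conserving weak solution} of \eqref{eq:cf} if $\pi_0=\rho_0$,
$\ip{s}{\pi_t}=m$ for all $t$, and, for each test function $\phi$, the map
$t\mapsto\ip{\phi}{\pi_t}$ is locally absolutely continuous on $[0,T)$ with
\begin{equation}\label{eq:weak}
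\begin{split}
  \frac{d}{dt}\ip{\phi}{\pi_t}
  &=\frac12\int_0^\infty\!\!\int_0^\infty
    \bigl(\phi(s+\hat s)-\phi(s)-\phi(\hat s)\bigr)s\hat s\,d\pi_t(s)\,d\pi_t(\hat s)\\
  &\quad-\frac12\int_0^\infty\!\!\int_0^s
    \bigl(\phi(s)-\phi(s-\hat s)-\phi(\hat s)\bigr)\,d\hat s\,d\pi_t(s)
\end{split}
\end{equation}
for almost every $t$.
\end{definition}

The right side of \eqref{eq:weak} is at most $\frac32\|\phi\|_\infty(m^2+m)$ in
absolute value, so the definition includes the solutions that satisfy
\eqref{eq:weak} at every $t$. The solution we construct is of that kind.

\begin{theorem}\label{t:main}
Let $\rho_0\ge0$ be a density with $\frac16<m<\infty$ and $0<m_2(0)<\infty$,
and set
\[
  T^*=\frac{6m}{6m-1}\,\frac1{m_2(0)}\,.
\]
For every $T\in(0,T^*]$, equation \eqref{eq:cf} has exactly one mass-conserving
weak solution on $[0,T)$. This solution has a density $\rho$, which satisfies
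\eqref{eq:cf}, integrated in time, for almost every $s$.
\end{theorem}

For $m\ge\frac12$, the existence and uniqueness statement is the main theorem
of \cite{TV2}. As there, the zeroth moment may be infinite, no moment beyond
the second is assumed, and uniqueness holds among all measure-valued
mass-conserving solutions, whether or not their second moments are finite. The
density comes with our construction at no extra cost. We also see in
Remark~\ref{rem:sharp} that the solution always continues past $T^*$.

Let us recall what is known for $m\le1$. Under moment conditions on the data,
global mass-conserving solutions were obtained by Lauren\c{c}ot \cite{Lau} for
$m<1/(4\log2)$, by Tran and Van \cite{TV1} for $m<\frac12$, and recently by Van
\cite{Van} for all $m\le1$. The last two works rely on the Hamilton-Jacobi
equation and assume that $m_0(0)$ and $m_2(0)$ are finite. None of the three
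gives existence for $m>1$.

Our proof starts from the fact that, as long as the mass equals $m$, the two
loss terms in \eqref{eq:cf} add up to the linear term $(m+\frac12)s\rho$, while
the gain terms are increasing in $\rho$. Using a conserved quantity in this way
to make an iteration monotone is Arkeryd's method for the Boltzmann equation
\cite{Ark}, which Gr\"unfeld \cite{Gru} extended to a class of equations that
includes coagulation models. Without fragmentation, the equation with frozen
mass is Flory's equation (see \cite{NZ}). The closest earlier argument is that
of Norris \cite[Theorem 2.1]{Nor} for pure coagulation. He builds, from
truncated systems, increasing approximations that lie below every solution, and
he removes the mass defect by a linear differential equation whose coefficient
is the second moment. We use both ideas. The Cauchy-Schwarz step that produces
the value of $T^*$ is taken from \cite{TV2}. Our contribution is the
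observation that, for \eqref{eq:cf}, monotonicity lets one prove this very
bound on the untruncated Duhamel iterates, after which no further estimate is
needed. No result from the works just cited is used in the proof.

\subsection*{Outline of the paper}
Section~\ref{sec:iteration} defines the iterates and bounds their moments.
Section~\ref{sec:wellposed} passes to the limit and proves
Theorem~\ref{t:main}.

\section{Approximating solutions}\label{sec:iteration}

The hypotheses of Theorem~\ref{t:main} are in force from now on. Put
\[
  \lambda=m+\frac12\,,\qquad \kappa=1-\frac1{6m}>0\,,\qquad
  y(t)=\frac{1}{m_2(0)^{-1}-\kappa t}\quad\text{for } 0\le t<T^*\,.
\]
Then $y'=\kappa y^2$ and $y(0)=m_2(0)$. Densities are Borel functions with
values in $[0,\infty]$, and $0\cdot\infty=0$. Thus all integrals of nonnegative
functions below make sense before we know that they are finite.

We collect the gain terms of \eqref{eq:cf} in the operator
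\[
  \Gamma(f)(s)=\frac12\int_0^s(s-\hat s)\hat s\,f(s-\hat s)f(\hat s)\,d\hat s
   +\int_s^\infty f(\hat s)\,d\hat s\,.
\]
By Tonelli's theorem, for $\pi=f$ and Borel $\phi\ge0$,
\begin{equation}\label{eq:gain}
  \ip{\phi}{\Gamma(\pi)}
  =\frac12\int_0^\infty\!\!\int_0^\infty\phi(s+\hat s)s\hat s\,d\pi(s)\,d\pi(\hat s)
   +\int_0^\infty\!\!\int_0^s\phi(\hat s)\,d\hat s\,d\pi(s)\,.
\end{equation}
The same formula defines a measure $\Gamma(\pi)$ for any nonnegative measure
$\pi$ with $\ip{s}{\pi}<\infty$. Clearly $\pi\le\tilde\pi$ implies
$\Gamma(\pi)\le\Gamma(\tilde\pi)$. Choosing $\phi=s$ and $\phi=s^2$, and writing
$M_k=\ip{s^k}{\pi}$, we find
\begin{equation}\label{eq:gain-moments}
  \ip{s}{\Gamma(\pi)}=\Bigl(M_1+\frac12\Bigr)M_2\,,\qquad
  \ip{s^2}{\Gamma(\pi)}=\Bigl(M_1+\frac13\Bigr)M_3+M_2^2\,.
\end{equation}

For densities of mass $m$ we have
$Q_C(\rho)+Q_F(\rho)=\Gamma(\rho)-\lambda s\rho$. Likewise, when
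$\ip{s}{\pi_t}=m$, equation \eqref{eq:weak} reads
\begin{equation}\label{eq:weak2}
  \frac{d}{dt}\ip{\phi}{\pi_t}=\ip{\phi}{\Gamma(\pi_t)-\lambda s\pi_t}\,.
\end{equation}
This leads us to the Duhamel map
\begin{equation}\label{eq:Phi}
  \Phi(f)(s,t)=e^{-\lambda st}\rho_0(s)
   +\int_0^t e^{-\lambda s(t-\tau)}\,\Gamma(f(\cdot,\tau))(s)\,d\tau\,,
\end{equation}
which preserves order. Tonelli's theorem shows that $g=\Phi(f)$ satisfies, for
all $s$ and $t$,
\begin{equation}\label{eq:integrated}
  g(s,t)+\lambda s\int_0^t g(s,\tau)\,d\tau
  =\rho_0(s)+\int_0^t\Gamma(f(\cdot,\tau))(s)\,d\tau\,.
\end{equation}
Define
\[
  f_0=0\,,\qquad f_{n+1}=\Phi(f_n)\,,\qquad
  m_k^n(t)=\int_0^\infty s^kf_n(s,t)\,ds\,.
\]
Since $f_0\le f_1$, induction gives $f_n\le f_{n+1}$ for all $n$.

\begin{lemma}\label{lem:moments}
For all $n\ge0$ and $0\le t<T^*$,
\[
  m_1^n(t)\le m\,,\qquad m_2^n(t)\le y(t)\,,\qquad
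  \int_0^t m_3^n\,d\tau<\infty\,.
\]
\end{lemma}

\begin{proof}
This is trivial for $n=0$. Assume that it holds for $n$. Take $f=f_n$ in
\eqref{eq:integrated}, and integrate against $s$ and against $s^2$. By
\eqref{eq:gain-moments} and $m_1^n\le m$,
\begin{align*}
  m_1^{n+1}(t)+\lambda\int_0^t m_2^{n+1}\,d\tau
    &\le m+\lambda\int_0^t m_2^n\,d\tau\,,\\
  m_2^{n+1}(t)+\lambda\int_0^t m_3^{n+1}\,d\tau
    &\le m_2(0)+\lambda\int_0^t m_3^n\,d\tau
      +\int_0^t\Bigl((m_2^n)^2-\frac16m_3^n\Bigr)d\tau\,.
\end{align*}
Every term on the right is finite, so $\int_0^t m_3^{n+1}\,d\tau<\infty$.
Because $f_n\le f_{n+1}$, in each line the term with $\lambda$ on the left is
at least the one on the right, and we may drop both. This gives
$m_1^{n+1}(t)\le m$ and
\begin{equation}\label{eq:m2}
  m_2^{n+1}(t)\le m_2(0)+\int_0^t\Bigl((m_2^n)^2-\frac16m_3^n\Bigr)d\tau\,.
\end{equation}
The Cauchy-Schwarz inequality gives $(m_2^n)^2\le m_1^nm_3^n\le m\,m_3^n$.
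Hence the last integrand is at most $\kappa(m_2^n)^2\le\kappa y^2=y'$, and
$m_2^{n+1}(t)\le y(t)$.
\end{proof}

\section{Local existence and uniqueness for the C-F equation}
\label{sec:wellposed}

Let $\rho=\lim_{n\to\infty}f_n$ be the pointwise limit of the increasing
sequence above, and let $m_k(t)$ be its moments.

\begin{proposition}\label{prop:existence}
The density $\rho$ is a mass-conserving weak solution of \eqref{eq:cf} on
$[0,T^*)$. It satisfies \eqref{eq:weak} at every $t$, and it satisfies
\eqref{eq:cf}, integrated in time, for almost every $s$.
\end{proposition}

\begin{proof}
By monotone convergence and Lemma~\ref{lem:moments}, we have $\rho=\Phi(\rho)$,
$m_1\le m$ and $m_2\le y$ on $[0,T^*)$. So \eqref{eq:integrated} holds with
$f=g=\rho$. Integrating it against $s$ yields
\[
  m_1(t)+\lambda\int_0^t m_2\,d\tau
  =m+\int_0^t\Bigl(m_1+\frac12\Bigr)m_2\,d\tau\,,
\]
where all terms are finite. In other words,
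\[
  0\le m-m_1(t)=\int_0^t(m-m_1)\,m_2\,d\tau\,.
\]
As $m_2$ is locally bounded, Gronwall's inequality gives $m_1\equiv m$.

We have just seen that each term of \eqref{eq:integrated} lies in $L^1(s\,ds)$.
Therefore, for almost every $s$ and all $t<T^*$,
\begin{equation}\label{eq:strong}
  \rho(s,t)=\rho_0(s)+\int_0^t\bigl(\Gamma(\rho)-\lambda s\rho\bigr)(s,\tau)\,d\tau\,.
\end{equation}
Since the mass is $m$, this is \eqref{eq:cf} integrated in time. A test
function satisfies $|\phi(s)|\le Cs$, so we may integrate \eqref{eq:strong}
against it and obtain \eqref{eq:weak2}, that is \eqref{eq:weak}, for almost
every $t$. Finally, \eqref{eq:strong} shows that $t\mapsto s\rho(\cdot,t)$ is
continuous in $L^1(ds)$. The right side of \eqref{eq:weak} is a bounded
quadratic form plus a bounded linear form in $s\rho\in L^1(ds)$. It is thus
continuous in $t$, and \eqref{eq:weak} holds at every $t$.
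\end{proof}

For uniqueness, we check that every solution obeys Duhamel's formula.

\begin{lemma}\label{lem:duhamel}
If $(\pi_t)_{0\le t<T}$ is a mass-conserving weak solution, then, as measures,
\begin{equation}\label{eq:duhamel}
  \pi_t=e^{-\lambda st}\rho_0
  +\int_0^t e^{-\lambda s(t-\tau)}\,\Gamma(\pi_\tau)\,d\tau
  \qquad\text{for } 0\le t<T\,.
\end{equation}
\end{lemma}

\begin{proof}
The map $\tau\mapsto\ip{\psi}{\pi_\tau}$ is continuous for
$\psi\in C_c^1((0,\infty))$, so $\pi_\tau$ and $\Gamma(\pi_\tau)$ are measurable
in $\tau$. Put $\nu_\tau=\Gamma(\pi_\tau)-\lambda s\pi_\tau$. By \eqref{eq:gain}
with $\phi=1$, its total variation is at most $\frac12m^2+m+\lambda m$. By
\eqref{eq:weak2},
\begin{equation}\label{eq:weak3}
  \ip{\psi}{\pi_\tau}=\ip{\psi}{\rho_0}+\int_0^\tau\ip{\psi}{\nu_\sigma}\,d\sigma
  \qquad\text{for }\psi\in C_c^1((0,\infty))\,.
\end{equation}
Fix $t<T$ and $\phi\in C_c^1((0,\infty))$, and let
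$\phi_\tau(s)=e^{-\lambda s(t-\tau)}\phi(s)$. Apply \eqref{eq:weak3} with
$\psi=\partial_\tau\phi_\tau=\lambda s\phi_\tau$ and integrate over
$\tau\in(0,t)$. Fubini's theorem, followed by \eqref{eq:weak3} with $\psi=\phi$,
gives
\begin{align*}
  \int_0^t\ip{\phi_\tau}{\lambda s\pi_\tau}\,d\tau
  &=\ip{\phi-\phi_0}{\rho_0}+\int_0^t\ip{\phi-\phi_\sigma}{\nu_\sigma}\,d\sigma\\
  &=\ip{\phi}{\pi_t}-\ip{\phi_0}{\rho_0}
    -\int_0^t\ip{\phi_\sigma}{\nu_\sigma}\,d\sigma\,.
\end{align*}
Since $\nu_\tau+\lambda s\pi_\tau=\Gamma(\pi_\tau)$, this is \eqref{eq:duhamel}
tested against $\phi$. Both sides of \eqref{eq:duhamel} are finite on compact
subsets of $(0,\infty)$, so they agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Existence is Proposition~\ref{prop:existence}. Let $(\pi_t)$ be any
mass-conserving weak solution on $[0,T)$ with $T\le T^*$. We have
$f_0(\cdot,t)=0\le\pi_t$. If $f_n(\cdot,t)\le\pi_t$ for all $t<T$, then
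$f_{n+1}(\cdot,t)\le\pi_t$ for all $t<T$, by \eqref{eq:Phi}, \eqref{eq:duhamel}
and the monotonicity of $\Gamma$. Hence $\rho(\cdot,t)\le\pi_t$. These two
measures on $(0,\infty)$ give the same finite integral $m$ to the strictly
positive function $s$, so they are equal.
\end{proof}

\begin{remark}\label{rem:sharp}
The sharpness of $T^*$ was left open in \cite{TV2}. In fact $T^*$ is never the
maximal time of existence. Letting $n\to\infty$ in \eqref{eq:m2} gives
\[
  m_2(t)+\frac16\int_0^t m_3\,d\tau\le m_2(0)+\int_0^t m_2^2\,d\tau\,.
\]
For a density, the inequality $m_2^2\le m\,m_3$ is strict. Hence
$m_2(t_0)<y(t_0)$ for every $t_0\in(0,T^*)$. Theorem~\ref{t:main}, applied to
$\rho(\cdot,t_0)$, then continues the solution uniquely up to the time
\[
  t_0+\frac1{\kappa\,m_2(t_0)}>t_0+\frac1{\kappa\,y(t_0)}=T^*\,.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~J. Aldous,
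Deterministic and stochastic models for coalescence (aggregation and
coagulation): a review of the mean-field theory for probabilists,
\emph{Bernoulli} \textbf{5} (1999), 3--48.

\bibitem{Ark}
L. Arkeryd,
On the Boltzmann equation, I and II,
\emph{Arch. Rational Mech. Anal.} \textbf{45} (1972), 1--34.

\bibitem{BLL}
J. Banasiak, W. Lamb and Ph. Lauren\c{c}ot,
\emph{Analytic Methods for Coagulation-Fragmentation Models},
CRC Press, 2019.

\bibitem{ELMP}
M. Escobedo, Ph. Lauren\c{c}ot, S. Mischler and B. Perthame,
Gelation and mass conservation in coagulation-fragmentation models,
\emph{J. Differential Equations} \textbf{195} (2003), 143--174.

\bibitem{Gru}
C.~P. Gr\"unfeld,
A nonlinear evolution equation in an ordered space, arising from kinetic theory,
\emph{Commun. Contemp. Math.} \textbf{9} (2007), 217--251.

\bibitem{Lau}
Ph. Lauren\c{c}ot,
Mass-conserving solutions to coagulation-fragmentation equations with balanced
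growth, arXiv:1901.08313.

\bibitem{NZ}
R. Normand and L. Zambotti,
Uniqueness of post-gelation solutions of a class of coagulation equations,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{28} (2011), 189--215.

\bibitem{Nor}
J.~R. Norris,
Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a
hydrodynamic limit for the stochastic coalescent,
\emph{Ann. Appl. Probab.} \textbf{9} (1999), 78--109.

\bibitem{TV1}
H.~V. Tran and T.-S. Van,
Coagulation-fragmentation equations with multiplicative coagulation kernel and
constant fragmentation kernel,
\emph{Comm. Pure Appl. Math.} \textbf{75} (2022), 1292--1331.

\bibitem{TV2}
H.~V. Tran and T.-S. Van,
Local mass-conserving solution for a critical coagulation-fragmentation
equation, arXiv:2202.03394.

\bibitem{Van}
T.-S.~P. Van,
A convexity-type invariant for the critical coagulation--fragmentation
Hamilton--Jacobi equation, arXiv:2607.02293.

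\bibitem{VZ}
R.~D. Vigil and R.~M. Ziff,
On the stability of coagulation-fragmentation population balances,
\emph{J. Colloid Interface Sci.} \textbf{133} (1989), 257--264.

\end{thebibliography}

\end{document}
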